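\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\sabcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3& #4\end{smallmatrix}\right)}

\title{Products of Eisenstein series of prescribed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

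\begin{document}

\begin{abstract}
This article concerns the level of the Eisenstein series of given weights $k$ and $l$ whose products are needed to express all modular forms of weight $k+l$ on $\Gamma(N)$. We prove that for $N\geq 3$ the levels $\delta N$ with $\delta\leq 17\sqrt{kl}$ suffice. In weight $k+l\geq 3$, the previous bounds grew at least like $N^3$, and like $N^{10}$ for $k=l$. Linear growth in $N$ is best possible, and so is the exponent of $l$ when $k$ is fixed. The proof rests on an interpolation formula which recovers the Eichler integral of a cusp form from its periods of a single index.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E_k(M)$ be the space of holomorphic Eisenstein series of weight $k$ on $\Gamma(M)$. Extending work of Raum \cite{raum}, Raum and Xia \cite{raum-xia} proved that for all $k,l,N\geq 1$ there is an integer $N_0$ such that
\begin{equation}\label{eq:RX}
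M_{k+l}(\Gamma(N))\subset \E_{k+l}(N)+\E_k(N_0)\cdot\E_l(N_0).
\end{equation}
For $k+l\geq 3$ they showed that the first summand can be dropped after enlarging $N_0$. Such an expression yields the Fourier expansion of a modular form at every cusp, at a cost governed by $N_0$. Their values of $N_0$ in \eqref{eq:RX} are of order at least $(k+l)N^3$ if $k\neq l$, and at least $k^9N^{10}$ if $k=l\geq 2$. The second case is harder because it involves central $L$-values. This leaves the problem of finding the true order of growth of $N_0$ with $N$.

We solve this problem for all weights: the growth is linear. More precisely, we show in Theorem \ref{thm:main} that for $N\geq 3$
\begin{equation}\label{eq:main}
M_{k+l}(\Gamma(N))\subset\sum_{1\leq\delta\leq 17\sqrt{kl}}\E_k(\delta N)\cdot\E_l(\delta N).
\end{equation}
In particular one may take for $N_0$ a multiple of $N$ by a constant depending only on $k$ and $l$, and no Eisenstein series of weight $k+l$ is needed.

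The main step is carried out in Section \ref{section:periods}. A product of weights $k$ and $l$ only detects one of the $k+l-1$ periods of a cusp form along a geodesic. We use Lagrange interpolation to recover the Eichler integral, up to a polynomial, from these periods along several geodesics with a common endpoint. The argument treats the central period like any other. As a by-product, every cuspidal eigenform of level $1$ and weight $w$ has a twist of conductor at most $17w/2$ with nonzero central value (Corollary \ref{cor:twists}).

In Section \ref{section:cusp forms} we use the same interpolation coefficients to build cusp forms out of products of Eisenstein series. We compute their Petersson products in Section \ref{section:petersson} and deduce \eqref{eq:main} in Section \ref{section:bounding}.

The last section contains lower bounds. They show that the dependence on $N$ is optimal, and that the exponent $1/2$ of $l$ is optimal when $k$ is fixed. We do not determine the optimal dependence on the weights when both are large, nor whether $\delta=1$ alone suffices for large $N$.

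Products in which the two weights are allowed to vary were studied by Kohnen and Zagier \cite{kohnen-zagier} in level $1$, by Borisov and Gunnells \cite{BG} for $\Gamma_1(N)$, and by Dickson and Neururer \cite{DN} for $\Gamma_0(N)$. These results use all the periods along a geodesic. The case $k=l=1$ of \eqref{eq:main}, with $\delta=1$, is a theorem of Khuri-Makdisi \cite{KM}, so our contribution is the case $k+l\geq 3$. The unfolding in Section \ref{section:petersson} is a known technique. It relies on Cohen's kernel for the periods, as in \cite{kohnen-zagier}, and on viewing a product of Eisenstein series as a sum over matrices, as do Diamantis and O'Sullivan \cite{DO} and Khuri-Makdisi and Raji \cite{KMR}.

\subsection*{Notations}
We write $\h$ for the upper half-plane. A matrix $A=\sabcd abcd\in\GL_2^+(\R)$ acts in weight $w$ by $(f|A)(\tau)=\det(A)^{w/2}(c\tau+d)^{-w}f(A\tau)$. The product of two spaces of modular forms is the span of the products of their elements.

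We identify a nonzero row vector $x=(c,d)\in\Q^2$ with the polynomial $x(\tau)=c\tau+d$, and we let $\alpha_x=-d/c\in\mathbb{P}^1(\Q)$ be its root. Thus $\alpha_{xA}=A^{-1}\alpha_x$. The determinant of the matrix with rows $x$ and $y$ is denoted by $[x,y]$. A vector of $\Z^2$ is primitive if its entries are coprime.

In Sections \ref{section:eisenstein} to \ref{section:petersson} we fix integers $k,l\geq 1$ with $w=k+l\geq 3$, and an integer $N\geq 3$.

\section{Eisenstein series}\label{section:eisenstein}

\subsection{Definitions}
The facts in this subsection and the next are due to Hecke \cite{hecke}; see also \cite[Chapter 7]{miyake}.

Let $\varphi:\Z^2\to\C$ be periodic modulo $M$. For $\mathrm{Re}(s)$ large, put
\[
E_k(\varphi;\tau,s)=\sum_{u\in\Z^2\setminus\{0\}}\frac{\varphi(u)}{u(\tau)^k}\,\frac{(\im\tau)^s}{|u(\tau)|^{2s}}.
\]
This function continues holomorphically in $s$ to a neighbourhood of the half-plane $\mathrm{Re}(s)\geq 0$. It transforms in weight $k$ under $\Gamma(M)$ and has polynomial growth at the cusps, locally uniformly in $s$. Let $E_k(\varphi)$ be its value at $s=0$. It is holomorphic in $\tau$ if $k\neq 2$, or if $k=2$ and $\varphi$ has mean zero. We set
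\[
\tilde E_k(\varphi)=E_k(\varphi)\quad(k\neq 2),\qquad \tilde E_2(\varphi)=E_2(\varphi-\mathrm{mean}(\varphi)).
\]
The space $\E_k(M)$ consists of the series $\tilde E_k(\varphi)$ with $\varphi$ periodic modulo $M$.

\subsection{Constant terms}\label{subsection:constant terms}
As $\tau\to i\infty$, the series $E_k(\varphi)$ tends to a limit $\kappa_k(\varphi)$. We have $\kappa_k(\varphi)=\sum_{n\neq 0}\varphi(0,n)n^{-k}$ for $k\geq 2$, and
\begin{equation}\label{eq:kappa1}
\kappa_1(\varphi)=\Bigl(\sum_{n\neq 0}\frac{\varphi(0,n)}{n|n|^{2s}}-\pi i\sum_{m\neq 0}\frac{\varphi^\flat(m)\sgn(m)}{|m|^{2s}}\Bigr)\Big|_{s=0},
\end{equation}
where $\varphi^\flat(m)$ is the mean of $n\mapsto\varphi(m,n)$.

The group $\Gamma(N)$ has $\nu\geq 4$ cusps, and the constant terms at these cusps define an injective map $\E_k(N)\to\C^\nu$. Its image is $\C^\nu$ if $k\geq 3$, the hyperplane of vectors with sum zero if $k=2$, and a subspace of dimension $\nu/2$ if $k=1$.

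\subsection{Sums of products}
A periodic function $\Phi$ on $\Z^2\times\Z^2$ is a finite sum of functions $\varphi(u)\varphi'(v)$. We define $P(\Phi;\tau,s)$ by extending $E_k(\varphi;\tau,s)E_l(\varphi';\tau,s)$ linearly, and we let $P(\Phi)$ be its value at $s=0$. We define $\tilde P(\Phi)$ in the same way from $\tilde E_k(\varphi)\tilde E_l(\varphi')$.

Let $x,y$ be primitive vectors with $\delta=[x,y]\neq 0$, and let $\beta\in\GL_2(\Z/N\Z)$. We denote by $\Phi_{x,y,\beta}$ the indicator function of
\[
\{(xB,yB): B\in \mathrm{M}_2(\Z),\ B\equiv\beta\bmod N\},
\]
and we put $P_{x,y,\beta}=P(\Phi_{x,y,\beta})$. These functions are variants of the elliptic Dedekind sums of Sczech \cite{sczech}.

Choose $x'\in\Z^2$ with $[x,x']=1$, and write $y=\lambda x+\delta x'$ with $\lambda\in\Z$. The map $B\mapsto(xB,x'B)$ is a bijection from $\mathrm{M}_2(\Z)$ onto $\Z^2\times\Z^2$. Hence $\Phi_{x,y,\beta}(u,v)=1$ if and only if
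\begin{equation}\label{eq:support}
u\equiv x\beta\bmod N\qquad\text{and}\qquad v\equiv\lambda u+\delta x'\beta\bmod\delta N.
\end{equation}
In particular $\Phi_{x,y,\beta}$ is periodic modulo $|\delta|N$.

Every matrix $B\equiv\beta\bmod N$ is nonsingular. For $\mathrm{Re}(s)$ large we therefore have
\begin{equation}\label{eq:matrix sum}
P(\Phi_{x,y,\beta};\tau,s)=\sum_{B\equiv\beta\bmod N}K_s(xB,yB;\tau),\qquad
K_s(u,v;\tau)=\frac{(\im\tau)^{2s}}{u(\tau)^kv(\tau)^l\,|u(\tau)v(\tau)|^{2s}}.
\end{equation}
It follows that $P_{x,y,\beta}|\gamma=P_{x,y,\beta\gamma}$ for $\gamma\in\SL_2(\Z)$. In particular $P_{x,y,\beta}$ is invariant under $\Gamma(N)$.

\begin{lemma}\label{lem:boundary}
Let $x,y,\beta$ be as above.
\begin{enumerate}
\item For fixed $u$, the mean of $\Phi_{x,y,\beta}(u,\cdot)$ is $(\delta N)^{-2}$ if $u\equiv x\beta\bmod N$, and $0$ otherwise. For fixed $v$, the mean of $\Phi_{x,y,\beta}(\cdot,v)$ is $(\delta N)^{-2}$ if $v\equiv y\beta\bmod N$, and $0$ otherwise.
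\item The limit of $P_{x,y,\beta}$ at $i\infty$ is $0$ if $k,l\geq 2$. If $l=1$, it is $\delta^{-1}$ times a number independent of $y$. If $k=1$, it is $\delta^{-1}$ times a number independent of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:support} and the symmetry between $x$ and $y$.

For (2), the same symmetry allows us to assume $k\geq 2$. The limit is obtained by applying $\kappa_k$ to the function $u\mapsto\kappa_l(\Phi_{x,y,\beta}(u,\cdot))$, so only the vectors $u=(0,n)$ with $u\equiv x\beta\bmod N$ contribute. Suppose that there is such a vector. Since $\beta$ is invertible, the first entry $b$ of $x'\beta$ is then a unit modulo $N$. By \eqref{eq:support}, the function $\varphi=\Phi_{x,y,\beta}(u,\cdot)$ is supported on vectors with first entry in $\delta(b+N\Z)$, and this set does not contain $0$. Thus $\kappa_l(\varphi)=0$ if $l\geq 2$.

If $l=1$, note that $\varphi^\flat$ is $(|\delta|N)^{-1}$ times the indicator function of $\delta(b+N\Z)$. By \eqref{eq:kappa1} we get
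\[
\kappa_1(\varphi)=-\frac{\pi i}{\delta N}\sum_{m\equiv b\bmod N}\frac{\sgn(m)}{|m|^{2s}}\Big|_{s=0}.
\]
As $b$ does not depend on $y$, this proves (2).
\end{proof}

\section{Periods of a single index}\label{section:periods}

Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$, and let $V$ be the space of complex polynomials of degree at most $w-2$. The group $\SL_2(\Z)$ acts on $V$ in weight $2-w$, so that $x^{w-2}|\gamma=(x\gamma)^{w-2}$. The $(w-2)$-th powers of any $w-1$ pairwise non-proportional vectors form a basis of $V$. The homogeneous polynomial functions of degree $w-2$ on $\Q^2$ are exactly the functions $x\mapsto\Psi_0(x^{w-2})$ with $\Psi_0\in V^*$.

Let $f,h\in S_w(\Gamma)$. For $a,b\in\mathbb{P}^1(\Q)$ and $Q\in V$, put
\[
\Omega_{f,h}(a,b;Q)=\int_a^bf(z)Q(z)\,dz+\int_a^b\overline{h(z)}\,Q(\bar z)\,d\bar z.
\]
We have
\begin{equation}\label{eq:invariance}
\Omega_{f,h}(\gamma a,\gamma b;Q)=\Omega_{f,h}(a,b;Q|\gamma)\qquad(\gamma\in\Gamma).
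\end{equation}
We will use the injectivity of the Eichler--Shimura map in the following form.

\begin{theorem}\cite[Theorem 8.4]{shimura}\label{thm:ES}
Suppose that there is $\Psi_0\in V^*$ such that $\Omega_{f,h}(\infty,\gamma\infty;Q)=\Psi_0(Q-Q|\gamma)$ for all $\gamma\in\Gamma$ and $Q\in V$. Then $f=h=0$.
\end{theorem}

For nonzero $x,y\in\Q^2$ we define the period and the Eichler integral
\[
\xi_{f,h}(x,y)=\Omega_{f,h}(\alpha_x,\alpha_y;x^{l-1}y^{k-1}),\qquad I_{f,h}(x)=\Omega_{f,h}(\infty,\alpha_x;x^{w-2}).
\]
We drop the subscripts when $f$ and $h$ are fixed.

Let $y_1,\dots,y_k$ be pairwise non-proportional vectors, and put
\[
L_j(x)=\prod_{i\neq j}\frac{[x,y_i]}{[y_j,y_i]}\qquad(1\leq j\leq k).
\]
Lagrange's formula states that
\begin{equation}\label{eq:lagrange}
p(x)=\sum_{j=1}^kL_j(x)\,p(y_j)
\end{equation}
for every homogeneous polynomial function $p$ of degree $k-1$ on $\Q^2$.

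\begin{lemma}\label{lem:interpolation}
The function $x\mapsto I(x)+\sum_{j}L_j(x)\,\xi(x,y_j)$ is a homogeneous polynomial of degree $w-2$ in the entries of $x$.
\end{lemma}

\begin{proof}
We have
\[
\xi(x,y_j)=\Omega(\infty,\alpha_{y_j};x^{l-1}y_j^{k-1})-\Omega(\infty,\alpha_x;x^{l-1}y_j^{k-1}).
\]
Applying \eqref{eq:lagrange} to each coefficient of $x^{k-1}$ gives $\sum_jL_j(x)\,x^{l-1}y_j^{k-1}=x^{w-2}$ in $V$. Hence
\[
I(x)+\sum_jL_j(x)\,\xi(x,y_j)=\sum_jL_j(x)\,\Omega(\infty,\alpha_{y_j};x^{l-1}y_j^{k-1}).
\]
The paths on the right do not depend on $x$. Each term is thus a homogeneous polynomial in $x$ of degree $(k-1)+(l-1)$.
\end{proof}

By a \emph{configuration} we mean a family $C=(x_1,\dots,x_w;y_1,\dots,y_k)$ of pairwise non-proportional primitive vectors such that the integers $\delta_{ij}=[x_i,y_j]$ satisfy
\begin{equation}\label{eq:small}
|\delta_{ij}|\leq 12\sqrt{k(w-1)}.
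\end{equation}
The set of configurations is stable under $\SL_2(\Z)$. Given $C$, there is a nontrivial linear relation $\sum_ic_ix_i^{w-2}=0$ in $V$. It is unique up to scaling and all its coefficients are nonzero. We normalise it by $c_w=1$, and we define the rational numbers
\[
m_{ij}=c_iL_j(x_i).
\]
For every homogeneous polynomial function $p$ of degree $w-2$ we have
\begin{equation}\label{eq:difference}
\sum_{i=1}^wc_i\,p(x_i)=0.
\end{equation}

\begin{proposition}\label{prop:vanishing}
If $\sum_{i,j}m_{ij}\,\xi_{f,h}(x_i,y_j)=0$ for every configuration, then $f=h=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:interpolation} and \eqref{eq:difference}, the hypothesis says that
\begin{equation}\label{eq:I relation}
\sum_{i=1}^wc_i\,I(x_i)=0
\end{equation}
for every configuration. We first deduce that $I$ is a polynomial.

The number of coprime pairs in $\{1,\dots,H\}^2$ is at least $H^2(1-\sum_pp^{-2})>H^2/2$, the sum being over the primes. For every $n\geq 1$ we have $\lceil\sqrt{2n}\,\rceil\leq 2\sqrt n$, so there are at least $n$ primitive vectors with both entries in $[1,2\sqrt n]$. Choose a set $X_0$ of $w-1$ primitive vectors $(a,b)$ with $1\leq a,b\leq 2\sqrt{w-1}$, and a set $Y$ of $k$ primitive vectors $(-a',b')$ with $1\leq a',b'\leq 2\sqrt k$. Put
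\[
T=\sabcd1101,\qquad U=\sabcd1011,\qquad X=X_0\cup X_0T\cup X_0U.
\]
The elements of $X$ are primitive vectors with positive entries whose sum is at most $6\sqrt{w-1}$. They are therefore pairwise non-proportional, and $0<[x,y]\leq 12\sqrt{k(w-1)}$ for all $x\in X$ and $y\in Y$. Consequently, for every $x\in X\setminus X_0$ and $\gamma\in\SL_2(\Z)$, the sets $(X_0\cup\{x\})\gamma$ and $Y\gamma$ form a configuration.

Let $R_\gamma$ be the unique homogeneous polynomial of degree $w-2$ which agrees with $I$ on $X_0\gamma$. Comparing \eqref{eq:I relation} with \eqref{eq:difference}, we see that $R_\gamma$ agrees with $I$ on all of $X\gamma$. This set contains $X_0T\gamma$ and $X_0U\gamma$, so $R_{T\gamma}=R_\gamma=R_{U\gamma}$. Since $T$ and $U$ generate $\SL_2(\Z)$, the polynomial $R_\gamma$ is independent of $\gamma$. Every primitive vector lies in some $X_0\gamma$, and $I$ is homogeneous of degree $w-2$. Hence there is $\Psi_0\in V^*$ such that $I(x)=\Psi_0(x^{w-2})$ for all nonzero $x\in\Q^2$.

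Now let $\gamma\in\Gamma$ and $Q=x^{w-2}$. By \eqref{eq:invariance} we have $\Omega(\gamma\infty,\alpha_x;Q)=I(x\gamma)$, so that
\[
\Omega(\infty,\gamma\infty;Q)=I(x)-I(x\gamma)=\Psi_0(Q-Q|\gamma).
\]
These polynomials $Q$ span $V$, and Theorem \ref{thm:ES} gives $f=h=0$.
\end{proof}

Before returning to Eisenstein series, we record what this says about $L$-values.

\begin{corollary}\label{cor:twists}
Let $f\in S_w(\Gamma)$ be nonzero and let $1\leq n\leq w-1$. There are $\gamma\in\SL_2(\Z)$ and a reduced fraction $a/c$ with $1\leq c\leq 17\sqrt{n(w-n)}$ such that
\[
\int_{a/c}^{i\infty}(f|\gamma)(z)\,(cz-a)^{n-1}\,dz\neq 0.
\]
If $f$ is a normalised eigenform of level $1$, then $L(f\otimes\chi,w/2)\neq 0$ for some primitive Dirichlet character $\chi$ of conductor at most $17w/2$.
\end{corollary}

\begin{proof}
Choose $k\leq l$ with $\{k,l\}=\{n,w-n\}$. Then $12\sqrt{k(w-1)}\leq 12\sqrt{2kl}<17\sqrt{kl}$. By Proposition \ref{prop:vanishing}, we have $\xi_{f,0}(x,y)\neq 0$ for some primitive $x,y$ with $0<|[x,y]|\leq 17\sqrt{kl}$. One of the two vectors occurs in $\xi_{f,0}(x,y)$ with exponent $w-n-1$. Moving it to $(0,1)$ by an element of $\SL_2(\Z)$ gives the first assertion.

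In level $1$, write $f=\sum_m a_m e^{2\pi imz}$ and take $n=w/2$. The integral is a multiple of the value at $s=w/2$ of the analytic continuation of $\sum_ma_me^{2\pi ima/c}m^{-s}$. The function $m\mapsto e^{2\pi ima/c}$ is a linear combination of functions $m\mapsto\chi(m/d)$, extended by zero when $d\nmid m$, where $\chi$ is primitive and $d\cdot\mathrm{cond}(\chi)$ divides $c$. By the Hecke relations, $\sum_ma_{dm}\chi(m)m^{-s}$ is the product of $L(f\otimes\chi,s)$ and a Dirichlet polynomial. So one of the values $L(f\otimes\chi,w/2)$ is nonzero.
\end{proof}

\section{Constructing cusp forms}\label{section:cusp forms}

For a configuration $C$ and $\beta\in\GL_2(\Z/N\Z)$, we define
\[
F_{C,\beta}=\sum_{i,j}m_{ij}\,\delta_{ij}^{\,w-1}\,P_{x_i,y_j,\beta}.
\]
An individual term need not be holomorphic if one of the weights is $2$, and need not vanish at the cusps if one of them is $1$. We now check that both defects disappear in the sum.

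\begin{proposition}\label{prop:cusp}
Assume $(k,l)\neq(1,2)$. Then $F_{C,\beta}$ belongs to $S_w(\Gamma(N))$, and also to
\[
\sum_{i,j}\E_k(|\delta_{ij}|N)\cdot\E_l(|\delta_{ij}|N).
\]
\end{proposition}

\begin{proof}
Applying \eqref{eq:lagrange} to $p(y)=[x_i,y]^{k-1}$ at the point $x_i$, we get
\begin{equation}\label{eq:A}
\sum_jm_{ij}\,\delta_{ij}^{\,k-1}=0\qquad\text{for all $i$, provided that $k\geq 2$.}
\end{equation}
Applying \eqref{eq:difference} to $p(x)=L_j(x)[x,y_j]^{l-1}$, we get
\begin{equation}\label{eq:B}
\sum_im_{ij}\,\delta_{ij}^{\,l-1}=0\qquad\text{for all $j$.}
\end{equation}

Let $\Phi=\sum_{i,j}m_{ij}\delta_{ij}^{\,w-1}\Phi_{x_i,y_j,\beta}$, so that $F_{C,\beta}=P(\Phi)$. If $l=2$, then $k\geq 2$ and $w-3=k-1$. By Lemma \ref{lem:boundary}(1) and \eqref{eq:A}, the function $\Phi(u,\cdot)$ has mean zero for every $u$. If $k=2$, then $w-3=l-1$, and \eqref{eq:B} shows in the same way that $\Phi(\cdot,v)$ has mean zero for every $v$. In all cases we obtain
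\[
F_{C,\beta}=\tilde P(\Phi)=\sum_{i,j}m_{ij}\,\delta_{ij}^{\,w-1}\,\tilde P(\Phi_{x_i,y_j,\beta}).
\]
Since $\Phi_{x_i,y_j,\beta}$ is periodic modulo $|\delta_{ij}|N$, this proves the second assertion. As $F_{C,\beta}$ is invariant under $\Gamma(N)$, it also shows that $F_{C,\beta}\in M_w(\Gamma(N))$.

We have $F_{C,\beta}|\gamma=F_{C,\beta\gamma}$ for $\gamma\in\SL_2(\Z)$. It remains to show that $F_{C,\beta}$ vanishes at $i\infty$ for every $\beta$, for which we use Lemma \ref{lem:boundary}(2). If $k,l\geq 2$, every term vanishes at $i\infty$. If $l=1$, then $w-2=k-1\geq 1$, and the limits cancel by \eqref{eq:A}. If $k=1$, then $w-2=l-1$, and they cancel by \eqref{eq:B}.
\end{proof}

\section{Computing Petersson products}\label{section:petersson}

For $m\geq 1$ prime to $N$, let $\Delta_m$ be the set of integer matrices of determinant $m$ which are congruent to $\sabcd100m$ modulo $N$. The Hecke operator $T_m$ on $S_w(\Gamma(N))$ is given by $T_mG=m^{w/2-1}\sum_{A\in\Gamma(N)\backslash\Delta_m}G|A$. For $r\in(\Z/N\Z)^\times$ and $\mathrm{Re}(z)$ large, put
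\[
D_r(z)=\sum_{\substack{m\geq 1\\ m\equiv r\bmod N}}m^{-z}\,T_m.
\]

\begin{lemma}\label{lem:hecke}
Each $D_r(z)$ extends to an entire function of $z$, and the operator $\sum_rD_r(w-1)$ is invertible on $S_w(\Gamma(N))$.
\end{lemma}

\begin{proof}
The map $G(\tau)\mapsto G(N\tau)$ identifies $S_w(\Gamma(N))$ with $S_w(\Gamma_0(N^2)\cap\Gamma_1(N))$, and $T_m$ with the usual Hecke operator. So there is a basis of common eigenvectors, each having the same eigenvalues as some newform $g$ of level dividing $N^2$; see \cite[Chapter 4]{miyake}. For a Dirichlet character $\chi$ modulo $N$, the operator $\sum_r\chi(r)D_r(z)$ acts on such an eigenvector by $L^{(N)}(g\otimes\chi,z)$, the $L$-function without its Euler factors at the primes dividing $N$. This function is entire, and the first assertion follows by orthogonality of characters.

By Deligne's bound, the reciprocal roots of the Euler factor of $g$ at $p$ have absolute value at most $p^{(w-1)/2}$. Hence the polynomials defining the Euler factors do not vanish at $z=w-1$, and it suffices to show that $L(g,w-1)\neq 0$. For $w\geq 4$ the Euler product converges absolutely at this point. For $w=3$ the point lies on the line $\mathrm{Re}(z)=(w+1)/2$, on which $L(g,z)$ has no zero \cite{JS}.
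\end{proof}

We write $\langle F,G\rangle=\int_{\Gamma(N)\backslash\h}F\,\overline G\,(\im\tau)^w\,d\mu$, where $d\mu$ is the hyperbolic measure. This makes sense whenever $G$ is a cusp form and $F$ transforms in weight $w$ and has polynomial growth.

\begin{proposition}\label{prop:unfolding}
Let $G\in S_w(\Gamma(N))$, let $r\in(\Z/N\Z)^\times$ and put $\beta=\sabcd r001$. Define $f,h\in S_w(\Gamma(N))$ by
\[
f=D_r(w-1)G,\qquad h(z)=(-1)^w\,\overline{(D_{-r}(w-1)G)(-\bar z)}.
\]
There is a constant $c\neq 0$, depending only on $k$ and $l$, such that
\[
[x,y]^{w-1}\,\langle P_{x,y,\beta},G\rangle=c\cdot\overline{\xi_{f,h}(x,y)}
\]
for all non-proportional primitive vectors $x,y$.
\end{proposition}

\begin{proof}
Let $s$ be real and large. The group $\Gamma(N)$ does not contain $-1$, and it acts freely by right multiplication on the matrices $B\equiv\beta\bmod N$. Unfolding the absolutely convergent sum \eqref{eq:matrix sum} gives
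\[
\langle P(\Phi_{x,y,\beta};\cdot,s),G\rangle=\sum_{B\Gamma(N)}J(xB,yB),\qquad J(u,v)=\int_\h K_s(u,v;\tau)\,\overline{G(\tau)}\,(\im\tau)^w\,d\mu.
\]

We first compute $J(u,v)$ when $d=[u,v]$ is positive. Let $A$ be the matrix with rows $u$ and $v$, and put $G_A=G|A^{-1}$. The substitution $z=A\tau=u(\tau)/v(\tau)$, followed by $z=\rho e^{i\theta}$, gives
\[
J(u,v)=d^{-w/2-2s}\int_0^\pi e^{-ik\theta}(\sin\theta)^{w-2+2s}\int_0^\infty\rho^{l-1}\,\overline{G_A(\rho e^{i\theta})}\,d\rho\,d\theta.
\]
The cusp form $G_A$ decays exponentially at $0$ and at $\infty$ in closed sectors of $\h$. By Cauchy's theorem,
\[
\int_0^\infty\rho^{l-1}G_A(\rho e^{i\theta})\,d\rho=e^{-il\theta}\int_0^{i\infty}G_A(z)z^{l-1}\,dz=e^{-il\theta}\,d^{1-w/2}\,\xi_{G,0}(u,v).
\]
Therefore
\begin{equation}\label{eq:J}
J(u,v)=c(s)\,d^{1-w}|d|^{-2s}\,\overline{\xi_{G,0}(u,v)},\qquad c(s)=\int_0^\pi e^{i(l-k)\theta}(\sin\theta)^{w-2+2s}\,d\theta.
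\end{equation}
Replacing $u$ by $-u$ multiplies both sides of the first formula by $(-1)^k$, so it also holds for $d<0$. Expanding $(\sin\theta)^{w-2}$ by the binomial theorem, we find
\[
c(0)=\pi(-1)^{l-1}(2i)^{2-w}\binom{w-2}{k-1}\neq 0.
\]

Put $\delta=[x,y]$ and $Q=x^{l-1}y^{k-1}$. By \eqref{eq:J}, the Petersson product is $c(s)\delta^{1-w}|\delta|^{-2s}$ times the complex conjugate of
\begin{equation}\label{eq:sum over B}
\sum_{B\Gamma(N)}(\det B)^{1-w}\,|\det B|^{-2s}\,\xi_{G,0}(xB,yB).
\end{equation}
If $\det B=m>0$, the substitution $z=B\tau$ shows that
\[
\xi_{G,0}(xB,yB)=m^{w/2-1}\int_{\alpha_x}^{\alpha_y}(G|B^{-1})(z)\,Q(z)\,dz.
\]
Here $m\equiv r\bmod N$, and $B\mapsto mB^{-1}$ maps the cosets of determinant $m$ bijectively onto $\Gamma(N)\backslash\Delta_m$. So the terms of positive determinant in \eqref{eq:sum over B} add up to
\[
\int_{\alpha_x}^{\alpha_y}(D_r(w-1+2s)G)(z)\,Q(z)\,dz.
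\]
If $\det B<0$, we write $B=\sabcd{-1}001B'$, so that $\det B'>0$ and $B'\equiv\sabcd{-r}001\bmod N$. The same computation shows that these terms add up to
\[
(-1)^{w-1}\int_{-\alpha_x}^{-\alpha_y}(D_{-r}(w-1+2s)G)(z)\,Q(-z)\,dz.
\]
After the substitution $z\mapsto-\bar z$, this becomes
\[
(-1)^w\int_{\alpha_x}^{\alpha_y}(D_{-r}(w-1+2s)G)(-\bar z)\,Q(\bar z)\,d\bar z.
\]

By Section \ref{section:eisenstein} and Lemma \ref{lem:hecke}, both sides of the resulting identity are real-analytic in $s$ on an open interval containing $[0,\infty)$. Setting $s=0$ proves the proposition with $c=c(0)$.
\end{proof}

\section{Bounding the level}\label{section:bounding}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $k,l\geq 1$ and $N\geq 3$. Then
\[
M_{k+l}(\Gamma(N))\subset\sum_{1\leq\delta\leq 17\sqrt{kl}}\E_k(\delta N)\cdot\E_l(\delta N).
\]
\end{theorem}

\begin{proof}
Khuri-Makdisi \cite{KM} proved that for $N\geq 3$ the algebra generated by $\E_1(N)$ contains every modular form of weight at least $2$ on $\Gamma(N)$. This covers the case $k=l=1$, so we assume $w=k+l\geq 3$.

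The statement is symmetric in $k$ and $l$. We order them so that $k\leq l$ if $w\geq 4$, and $(k,l)=(2,1)$ if $w=3$. In both cases $k(w-1)\leq 2kl$, so the bound in \eqref{eq:small} is less than $17\sqrt{kl}$. Let $\mathcal P$ be the right-hand side of the claimed inclusion. By Proposition \ref{prop:cusp}, all the forms $F_{C,\beta}$ lie in $\mathcal P\cap S_w(\Gamma(N))$.

We claim that they span $S_w(\Gamma(N))$. Let $G$ be a cusp form on $\Gamma(N)$ orthogonal to all of them. Fix $r\in(\Z/N\Z)^\times$ and let $\beta$, $f$ and $h$ be as in Proposition \ref{prop:unfolding}. For every configuration $C$ we have
\[
0=\langle F_{C,\beta},G\rangle=c\cdot\overline{\sum_{i,j}m_{ij}\,\xi_{f,h}(x_i,y_j)}.
\]
Proposition \ref{prop:vanishing} gives $f=0$, that is, $D_r(w-1)G=0$. Summing over $r$ and applying Lemma \ref{lem:hecke}, we get $G=0$. Hence $S_w(\Gamma(N))\subset\mathcal P$.

It remains to show that every family of constant terms is attained by an element of $\E_k(N)\cdot\E_l(N)$. We use the facts recalled in Section \ref{subsection:constant terms}. Let us now order the weights so that $k\geq 2$. Since $\dim\E_l(N)\geq 2$, there is a nonzero $E'\in\E_l(N)$ which vanishes at $\infty$. It is nonzero at some other cusp $a$. There is also $E\in\E_k(N)$ which is nonzero at $a$ and vanishes at all cusps other than $a$ and $\infty$. The product $EE'$ is nonzero at exactly one cusp. Its translates under $\SL_2(\Z)$ lie in $\E_k(N)\cdot\E_l(N)$, and their constant terms span $\C^\nu$.
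\end{proof}

The levels $N=1$ and $N=2$ are covered by applying the theorem with $N=3$ and $N=4$. Taking a common multiple of the levels, we obtain a statement in the form \eqref{eq:RX}.

\begin{corollary}\label{cor:single level}
Let $N\geq 3$ and $N_0=N\cdot\lcm(1,2,\dots,\lfloor 17\sqrt{kl}\rfloor)$. Then
\[
M_{k+l}(\Gamma(N))\subset\E_k(N_0)\cdot\E_l(N_0).
\]
\end{corollary}

The ratio $N_0/N$ in this corollary is exponential in $\sqrt{kl}$, so Theorem \ref{thm:main} is the better statement when the weights are large. No extension of the coefficient field is needed in either of them.

\begin{corollary}
Let $N\geq 3$, and let $f\in M_{k+l}(\Gamma(N))$ have Fourier coefficients in a subfield $K$ of $\C$. Then $f$ is a $K$-linear combination of products $EE'$, where $E\in\E_k(\delta N)$ and $E'\in\E_l(\delta N)$ have rational Fourier coefficients and $\delta\leq 17\sqrt{kl}$.
\end{corollary}

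\begin{proof}
The action of $\Aut(\C)$ on Fourier coefficients permutes the normalised generators of $\E_k(M)$; see the proof of \cite[Proposition 2.1]{BN}. It therefore fixes the reduced echelon basis of this space, which must have rational coefficients. By Theorem \ref{thm:main}, the form $f$ is a complex linear combination of products of such basis elements. Comparing Fourier coefficients gives a linear system over $K$ which has a solution in $\C$, hence a solution in $K$.
\end{proof}

\section{Lower bounds}\label{section:lower}

We finish by showing in which respects Theorem \ref{thm:main} cannot be improved, even if Eisenstein series of weight $k+l$ are allowed.

\begin{proposition}\label{prop:lower}
Let $w=k+l\geq 3$ and $N\geq 3$. Let $\mathcal M$ be a finite set of positive integers such that
\[
M_w(\Gamma(N))\subset\E_w(N)+\sum_{M\in\mathcal M}\E_k(M)\cdot\E_l(M).
\]
Write $d(M)$ for the number of divisors of $M$.
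\begin{enumerate}
\item If $N\geq 7$, then $N$ divides the least common multiple of $\mathcal M$.
\item We have $\dim S_w(\Gamma(N))\leq N^3\sum_{M\in\mathcal M}M\,d(M)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Averaging over $\Gamma(N)$, we see that $M_w(\Gamma(N))$ is spanned by $\E_w(N)$ and the averages of the products $\tilde E_k(\mathbf 1_u)\tilde E_l(\mathbf 1_v)$. Here $M\in\mathcal M$, and $\mathbf 1_u,\mathbf 1_v$ are the indicator functions of two classes $u,v\in(\Z/M\Z)^2$.

(1) Let $L$ be the least common multiple of $\mathcal M$. The averages are invariant under the normal subgroup $\Gamma(L)$. Hence $\Gamma(L)$ acts trivially on $M_w(\Gamma(N))/\E_w(N)\cong S_w(\Gamma(N))$, so that $S_w(\Gamma(N))=S_w(\Gamma(N'))$ with $N'=\gcd(N,L)$. Suppose that $N'<N$. Then every cusp form on $\Gamma(N)$ vanishes to order at least $2$ at $\infty$. On the other hand, let $\mu$ be the index of $\pm\Gamma(N)$ in $\SL_2(\Z)$. The genus $g$ of $X(N)$ satisfies $2g-2=\mu/6-\mu/N$, and $S_w(\Gamma(N))$ is the space of sections of a line bundle of degree
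\[
\frac{w\mu}{12}-\frac{\mu}{N}=2g-2+\frac{(w-2)\mu}{12}\geq 2g,
\]
since $\mu\geq 24$. Such a line bundle has no base point, which is a contradiction.

(2) The average attached to $(u,v)$ depends only on the $\Gamma(N)$-orbit of this pair. Each $\SL_2(\Z)$-orbit contains a pair $((a,0),(b,e))$ with $a\mid M$, $1\leq e\leq M$ and $0\leq b<\gcd(e,M)$. The number of these orbits is thus at most
\[
d(M)\sum_{e=1}^M\gcd(e,M)\leq M\,d(M)^2.
\]
Each of them splits into at most $N^3$ orbits under $\Gamma(N)$.
\end{proof}

By part (1) and Corollary \ref{cor:single level}, for fixed $k,l$ with $k+l\geq 3$ and for $N\geq 7$, the least $N_0$ satisfying \eqref{eq:RX} lies between $N$ and a constant multiple of $N$.

For fixed $N$, the dimension of $S_w(\Gamma(N))$ grows linearly with $w$. Part (2) then shows that for every $\varepsilon>0$ and all large $w$, the largest element of $\mathcal M$ is at least $w^{1/2-\varepsilon}$. When $k$ is fixed, this matches the exponent of $l$ in Theorem \ref{thm:main}.

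\begin{question}
Can the bound $17\sqrt{kl}$ be replaced by $O(\sqrt{k+l})$? For $k=l$ and fixed $N$, our upper and lower bounds are of order $k$ and $k^{1/2-\varepsilon}$.
\end{question}

\begin{question}
Given $k$ and $l$, is it true that $M_{k+l}(\Gamma(N))=\E_k(N)\cdot\E_l(N)$ for all sufficiently large $N$?
\end{question}

\end{document}
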